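\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,mathrsfs,enumitem}
\setlist{wide}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{openproblem}[theorem]{Open Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\V}{\mathscr{V}}
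\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\CPO}{\mathsf{CPO}}
\newcommand{\DCPO}{\mathsf{DCPO}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sle}{\sqsubseteq}
\DeclareMathOperator{\Sind}{Sind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rci}{Rci}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Sifted Colimits and Congruences]{Sifted Colimits, Congruences and Lawvere's Theorem for Continuous Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Lawvere's characterization of varieties to every locally presentable cartesian closed base: a complete and cocomplete enriched category is a variety iff its congruences are effective and it has a strong generator of finitely presentable projectives.
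For $\CPO$ this leads to an intrinsic description of the varieties of continuous algebras, and a variant handles $\DCPO$.

Over an arbitrary complete and cocomplete cartesian closed base we find generators for the sifted colimits in categories with finite coproducts or with enough limits.
We also settle both open problems of Ad\'amek, Dost\'al and Velebil on the formula $\Sind\K=\Ind(\Rci\K)$.
\end{abstract}

\keywords{Sifted colimit, congruence, variety, continuous algebra}

\maketitle

\section{Introduction}

Categorical algebra over sets rests on two theorems.
The first describes colimits: in a category with finite coproducts or with pullbacks, every sifted colimit is built from filtered colimits and reflexive coequalizers \cite{AR01,ARV10,chen}.
The second, going back to Lawvere, describes categories: the varieties are the cocomplete exact categories having a strong generator of finitely presentable regular projectives (\cite{law}, \cite[Chapter~3]{AR94}).
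Our aim is to prove both theorems over a general cartesian closed base, and in particular for continuous algebras.

Continuous algebras live in $\CPO$, the category of posets with joins of $\omega$-chains, and $\Delta$-continuous ones in $\DCPO$, the category of posets with directed joins.
Ad\'amek, Dost\'al and Velebil \cite{ADV} identified their varieties with the categories of algebras for strongly finitary monads.
This does not tell us how to recognize a variety by exactness and projectivity, and the classical conditions cannot simply be copied.
For example, the usual order is a reflexive and transitive relation on the discrete cpo $\mathbb N$, and its coinserter $\mathbb N\to\mathbb N\cup\{\top\}$ misses a point.
So even the generator $1$ of $\CPO$ fails to be projective with respect to reflexive coinserters.

The remedy is to let a congruence carry its own joins.
We call an internal preorder containing the order of the hom-sets a \emph{complete subcongruence} if its chains have joins, stable under precomposition.
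Its quotient is required to preserve these joins.
We prove (Theorem~\ref{T:cpo}):
\begin{quote}
\emph{A complete and cocomplete $\CPO$-category is equivalent to a variety of continuous algebras iff complete subcongruences are effective in it, and some finitely presentable strong generator is projective with respect to their quotients.}
\end{quote}
Nothing here is special to order.
Over every locally presentable cartesian closed base there is a notion of congruence for which Lawvere's theorem holds, with projectivity being the ordinary lifting property.
This is our main result, Theorem~\ref{T:main}.
It applies e.g.\ to $\Cat$, to simplicial sets, and to every Grothendieck topos.
The base $\DCPO$ is not locally presentable.
For it we obtain a characterization in which liftings exist only up to density (Theorem~\ref{T:dcpo}).

Our theorem on colimits needs no presentability.
Suppose that some sifted weights, including those of filtered colimits and reflexive coequalizers, generate the base from finite sets.
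Then they generate all sifted colimits in every category with finite coproducts, and in every category with enough limits (Theorem~\ref{T:gen}).
Thus a $\CPO$-category with countable weighted limits, or a complete $\DCPO$-category, has sifted colimits as soon as it has filtered colimits and reflexive coinserters.
A functor on it preserving these two kinds preserves all sifted colimits (Corollary~\ref{C:ord}).

For poset-enriched categories with finite coproducts, \cite{ADV} contains the sharper formula
\[
\Sind\K=\Ind(\Rci\K)
\]
relating the free completions under sifted colimits, filtered colimits and reflexive coinserters.
Two problems are posed in Section~4 of that paper: whether pullbacks can replace the coproducts, and whether the formula extends to the other ordered bases considered there, such as $\CPO$.
Both answers are negative (Examples~\ref{E:pb} and~\ref{E:cpo}).
However, the formula does hold over $\Pos$ if $\K$ has pullbacks and comma objects (Theorem~\ref{T:pos}).

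\subsection*{Related Work}
\begin{enumerate}
\item Algebraic theories over closed categories were studied by Borceux and Day \cite{BD}, and strongly finitary monads by Kelly and Lack \cite{KL93}.
Lack and Rosick\'y \cite{LR} and Tendas \cite{ten} characterize enriched varieties by generators whose hom-functors preserve \emph{all} sifted colimits.
In our theorem this preservation is a conclusion.

\item Lawvere's theorem for ordered algebras is due to Ad\'amek and Rosick\'y \cite{AR23}, following the study of ordered exactness by Kurz and Velebil \cite{KV}.
We take subcongruences from these papers.
A metric version is given in \cite{ad24}.
We know of no earlier version for $\CPO$, for $\DCPO$, or for a general cartesian closed base.

\item The idea of expressing exactness through colimits of presheaves is taken from Garner and Lack \cite{GL} and Bourke and Garner \cite{BG}.
The presentations used for $\DCPO$ are an internal form of those of Jung, Moshier and Vickers \cite{JMV}.

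\item Enriched sifted weights were treated in \cite{DV}.
Generators for them were found for $\Cat$ in \cite{bourke,ten}, and in \cite{ADV} for $\Pos$-categories with finite coproducts and for the categories $\CPO$ and $\DCPO$ themselves.
That limits can replace coproducts is a discovery of Chen \cite{chen} for ordinary categories.
We use his theorem in Section~\ref{S:gen}, and his technique of composing reflexive graphs in Section~\ref{S:sind}.
Some hypothesis on $\K$ is needed already over $\Set$ \cite{ARV10,kaw}.
\end{enumerate}

\section{Sifted Weights and Varieties}

We fix notation and collect the known results used later.

\begin{assumption}
Throughout, $\V$ is a complete and cocomplete cartesian closed category.
Categories, functors, limits and colimits are enriched over $\V$ \cite{kelly} unless called ordinary, and $\K_0$ is the ordinary category underlying $\K$.
Sets are regarded as objects of $\V$, and ordinary categories as enriched ones, via the functor $M\mapsto\coprod_M1$, which preserves colimits and finite products.
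\end{assumption}

When we call $\V$ \emph{locally $\lambda$-presentable}, we include the requirement that $\lambda$-presentable objects be closed under finite products.
Every locally presentable $\V$ fulfils this for some $\lambda$ \cite{KL01}.
We then write $\V_\lambda$ for a small ordinary category representing those objects.
Recall that $\V_0$ is equivalent to the category of functors $\V_\lambda^\op\to\Set$ taking $\lambda$-small colimits to limits.
Moreover, $\lambda$-filtered colimits commute in $\V$ with $\lambda$-small conical limits and with powers by objects of $\V_\lambda$.
One can take $\lambda=\aleph_0$ for $\Pos$, $\Cat$ and simplicial sets, and $\lambda=\aleph_1$ for $\CPO$.

\begin{notation}
The colimit of $D$ weighted by $W$ is $W*D$.
A \emph{presheaf} on $\K$ is a functor $\varphi\colon\K^\op\to\V$.
We put $yX=\K(-,X)$ and $\varphi^P=[P,\varphi-]$, so that $(yX)^P=y(X^P)$ whenever the power $X^P$ exists.
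A morphism $yT\to\varphi^P$ is the same thing as a \emph{$P$-element} of $\varphi T$, that is, a morphism $P\to\varphi T$.
The $P$-elements form an ordinary presheaf
\[
\varphi_P=\V_0(P,\varphi-)\colon\K_0^\op\to\Set.
\]
We denote by $\widehat\K$ the category of small colimits of representables.
For a class $\Phi$ of weights, $\Phi(\K)$ is the closure of the representables in $\widehat\K$ under $\Phi$-colimits.
It is the free completion of $\K$ under $\Phi$-colimits.
\end{notation}

\begin{remark}[\cite{AK,KS}]
\label{R:closure}
A cocontinuous functor $\widehat\cD\to\widehat\K$ taking representables into $\Phi(\K)$ takes all of $\Phi(\cD)$ into $\Phi(\K)$.
In particular, $\Phi(\K)$ is closed under colimits weighted by any $W\in\Phi(\cD)$.
\end{remark}

A weight $W$ is \emph{sifted} if $W*-$ preserves finite products of diagrams in $\V$.
As products are cocontinuous in each variable, it is enough to check the empty product and binary products of representables.
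Filtered colimits and reflexive coequalizers are sifted.
Over $\Pos$, $\CPO$ and $\DCPO$ so are reflexive coinserters \cite[Section~3]{ADV}.
Here the \emph{coinserter} of $f_0,f_1\colon A\to B$ is the universal morphism $c$ with $cf_0\sle cf_1$, and a pair is \emph{reflexive} if it has a common section.

The class of sifted weights is saturated \cite{KS}.
Hence the corresponding completion $\Sind\K$ consists of the presheaves $\varphi=W*yD$ with $W$ sifted, and for each of them $\varphi*-$ preserves finite products.

\begin{definition}
For a small category $\cT$ with finite coproducts, $\Alg\cT$ is the category of presheaves on $\cT$ taking finite coproducts to products.
Its objects are called \emph{algebras}.
A \emph{variety} is a category equivalent to some $\Alg\cT$.
It is \emph{one-sorted} if $\cT$ can be chosen to consist of the finite copowers of one object.
\end{definition}

\begin{theorem}[\cite{KL93,LR,ten}]
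\label{T:known}
We have $\Alg\cT=\Sind\cT$.
This category is complete and cocomplete, and it is closed in $\widehat\cT$ under limits and sifted colimits.
One-sorted varieties are, up to equivalence, the categories of algebras for strongly finitary monads on $\V$.
\end{theorem}

By \cite[Sections~6--8]{ADV}, the one-sorted varieties over $\CPO$ and $\DCPO$ are therefore, up to equivalence, the equational classes of continuous and $\Delta$-continuous algebras, respectively.

\section{Generating Sifted Colimits}
\label{S:gen}

We show that a single new kind of colimit accounts for the difference between enriched and ordinary sifted colimits.

\begin{definition}
Let $\cP\subseteq\V_0$ be a small full subcategory closed under finite products.
The \emph{realization} of an ordinary diagram $X\colon\cP^\op\to\K_0$ is its colimit $\int^{P}P\otimes XP$ weighted by the inclusion $\cP\to\V$.
\end{definition}

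This weight lies in $\Alg\cP^\op$, so it is sifted.
Let $\Phi_0$ be the class of weights for filtered colimits, reflexive coequalizers and realizations.

\begin{definition}
A category $\K$ is \emph{ample} if one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $\K$ has finite coproducts;
\item $\K$ is complete;
\item $\V$ is locally $\lambda$-presentable, and $\K$ has $\lambda$-small conical limits and powers by objects of $\V_\lambda$.
\end{enumerate}
\end{definition}

In the next two lemmas $\K$ is ample, and it is assumed small in cases (i) and~(iii).
The functor $\V_0(P,-)$ usually preserves very few colimits.
Nevertheless it preserves siftedness:

\begin{lemma}
\label{L:points}
Let $\varphi\in\Sind\K$ and $P\in\V$, with $P\in\V_\lambda$ in case \textup{(iii)}.
Then every finite family in the category of elements of $\varphi_P$ has a connected category of cocones.
\end{lemma}

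\begin{proof}
Fix objects $A_1,\dots,A_n$, where $n\geq0$, and put $F=\prod_j\K(A_j,-)$.
Let $\cE$ be the ordinary category of cocones $(A_j\to C)_j$.
We need to show that the canonical map
\[
\colim_{C\in\cE^\op}\varphi_P(C)\longrightarrow\prod_j\varphi_P(A_j)
\]
is bijective, since its fibres are the sets of components in question.
As $\varphi*-$ preserves finite products, the codomain is $\V_0(P,\varphi*F)$.
In case (i) the category $\cE$ has an initial object which represents $F$, and we are done.
For the other cases observe that every $B\in\K$ fulfils
\begin{equation}
\label{e:coyoneda}
\colim_{C\in\cE^\op}\K_0(C,B)\cong\prod_j\K_0(A_j,B).
\end{equation}

In case (iii) we argue as in \cite{kelly2}.
The category $\cE$ has $\lambda$-small limits, so $\cE^\op$ is $\lambda$-filtered.
Applying \eqref{e:coyoneda} to the powers $B^{P'}$, we see that $\colim_C\K(C,B)\to FB$ is bijective on $P'$-elements for all $P'\in\V_\lambda$.
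Thus $F=\colim_C\K(C,-)$, and so $\varphi*F=\colim_C\varphi C$.
This $\lambda$-filtered colimit is preserved by $\V_0(P,-)$.

In case (ii) write $\varphi=W*yD$ for a small diagram $D\colon\cD\to\K$.
Given $M\colon\cD\to\V$, apply \eqref{e:coyoneda} to the limit of $D$ weighted by $M$:
\[
\colim_C\,[\cD,\V]_0(M,\K(C,D-))\cong[\cD,\V]_0(M,FD).
\]
So every representable functor on $[\cD,\V]_0$ takes the cocone $\K(C,D-)\to FD$ to a colimit.
This cocone is therefore an absolute colimit.
Now apply the functor $\V_0(P,W*-)$, noting that $W*\K(C,D-)=\varphi C$ and $W*FD=\varphi*F$.
\end{proof}

\begin{notation}
For a small full subcategory $\cC\subseteq\K$ put
\[
H_\cC\varphi=\int^{C\in\cC_0}\varphi C\times yC,
\]
the coend being formed over the \emph{ordinary} category $\cC_0$.
Thus $H_\cC$ is the cocontinuous comonad on $\widehat\K$ given by restriction and left Kan extension along $\cC_0\to\K$.
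\end{notation}

\begin{lemma}
\label{L:comonad}
Given finitely many presheaves $\varphi\in\Sind\K$, every small full subcategory of $\K$ is contained in a small full subcategory $\cC$ such that all $H_\cC\varphi$ lie in $\Phi_0(\K)$.
\end{lemma}

\begin{proof}
We first find $\cC$, and a small full subcategory $\cP\subseteq\V_0$ closed under finite products, such that for each given $\varphi$:
\begin{enumerate}[label=(\alph*)]
\item $\cC_0$ has finite coproducts or pullbacks;
\item for $P\in\cP$ the restriction of $\varphi_P$ to $\cC_0$ has a sifted category of elements;
\item for $C\in\cC$ we have $\varphi C\cong\int^{P\in\cP}P\times\varphi_P(C)$ canonically.
\end{enumerate}
Condition (c) holds if $\cP$ is dense in $\V_0$, and also, by the Yoneda lemma, if $\varphi C\in\cP$.
In cases (i) and (iii) take $\cC=\K$, and let $\cP$ contain all $\varphi C$, or be $\V_\lambda$, respectively.
Then (b) is Lemma~\ref{L:points}.

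In case (ii) take the unions of increasing sequences $\cC^n$ and $\cP^n$ of small full subcategories.
Here $\cP^{n+1}$ contains the finite products of objects of $\cP^n$ and all $\varphi C$ with $C\in\cC^n$.
The category $\cC^{n+1}$ contains the pullbacks of cospans in $\cC^n$.
It also contains, for every $P\in\cP^n$ and every finite family of elements of $\varphi_P$ over $\cC^n$, a cocone on that family and a zigzag between any two of its cocones over $\cC^n$.
These exist by Lemma~\ref{L:points}.

By (c) we obtain a realization
\[
H_\cC\varphi\cong\int^{P\in\cP}P\times\Big(\int^{C\in\cC_0}\varphi_P(C)\times yC\Big).
\]
On a small ordinary category with finite coproducts \cite{AR01} or with pullbacks \cite{chen}, every presheaf with a sifted category of elements lies in the closure of the representables under filtered colimits and reflexive coequalizers.
The inner coend is the image of such a presheaf under the cocontinuous extension $[\cC_0^\op,\Set]\to\widehat\K_0$ of $y$.
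Hence it lies in $\Phi_0(\K)$, and so does $H_\cC\varphi$.
\end{proof}

\begin{theorem}
\label{T:gen}
For every ample category $\K$, the completion $\Sind\K$ is the closure of $\K$ under filtered colimits, reflexive coequalizers and realizations.

Moreover, for a class $\Phi$ of sifted weights containing those of filtered colimits and reflexive coequalizers, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\V$ is the closure of the finite sets under $\Phi$-colimits.
\item $\Sind\K=\Phi(\K)$ for every ample category $\K$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\varphi=W*yD$ with $W$ sifted.
We prove $\varphi\in\Phi_0(\K)$.
In cases (i) and (iii) we may assume $\K$ small: close the image of $D$ under the relevant coproducts or limits, and use Remark~\ref{R:closure}.
By Lemma~\ref{L:comonad} we can choose, recursively, small full subcategories $\cC^0\subseteq\cC^1\subseteq\cdots$ containing the image of $D$ such that $\Phi_0(\K)$ contains all $H_{\cC^n}\varphi$ and all $H_{\cC^{n+1}}H_{\cC^n}\varphi$.
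For their union $\cC$, it then contains the filtered colimits
\[
H_\cC\varphi=\colim_nH_{\cC^n}\varphi
\qquad\text{and}\qquad
H_\cC H_\cC\varphi=\colim_nH_{\cC^{n+1}}H_{\cC^n}\varphi.
\]
The counit yields a fork $H_\cC H_\cC\varphi\rightrightarrows H_\cC\varphi\to\varphi$, whose pair is reflexive via the comultiplication.
For $yC$ with $C\in\cC$ in place of $\varphi$ the fork is split, since $yC$ is a left Kan extension from $\cC_0$.
The fork is cocontinuous in $\varphi$, and $\varphi$ is a colimit of such representables.
Thus it is a coequalizer, and $\varphi\in\Phi_0(\K)$.

(2) Assume (a).
We prove $\Alg\cT=\Phi(\cT)$ for every small $\cT$ with finite coproducts.
The evaluation functor $\Alg\cT\to\V^{\mathrm{ob}\,\cT}$ is conservative, preserves reflexive coequalizers, and has the left adjoint $(X_t)\mapsto\coprod_tX_t\otimes yt$, formed in $\Alg\cT$.
So every algebra is a reflexive coequalizer of such coproducts.
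These are filtered colimits of finite coproducts
\[
X_1\otimes yt_1+\dots+X_n\otimes yt_n.
\]
This expression preserves sifted colimits in each $X_i$, because a sifted colimit of a constant diagram is its value.
It is representable when all $X_i$ are finite sets.
Applying (a) to one variable after another, we see that it always lies in $\Phi(\cT)$.

In particular, the weight $\cP\to\V$ of a realization lies in $\Phi(\cP^\op)$.
By Remark~\ref{R:closure}, $\Phi(\K)$ is closed under realizations, and (b) follows from~(1).

(3) Conversely, apply (b) to the category $\Set_\fin$ of finite sets.
Evaluation at $1$ is an equivalence $\Alg\Set_\fin\simeq\V$ taking representables to finite sets, which gives~(a).
\end{proof}

\begin{corollary}
\label{C:pres}
Let $\Phi$ satisfy the above conditions.
An ample category with $\Phi$-colimits has sifted colimits, and every functor on it preserving $\Phi$-colimits preserves sifted colimits.
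\end{corollary}

\begin{proof}
Consider the presheaves $\varphi\in\widehat\K$ for which $\varphi*\mathrm{Id}_\K$ exists and is preserved by the given functor.
They include the representables and are closed under $\Phi$-colimits, so they include $\Sind\K$.
Finally, $W*D\cong(W*yD)*\mathrm{Id}_\K$.
\end{proof}

\begin{corollary}
\label{C:ord}
Let $\V$ be $\Pos$, $\CPO$ or $\DCPO$.
An ample category has sifted colimits iff it has filtered colimits and reflexive coinserters.
In that case a functor on it preserves sifted colimits iff it preserves these two kinds.
\end{corollary}

\begin{proof}
Let $\Phi$ consist of the weights for these two kinds and for reflexive coequalizers.
A finite poset is the coinserter of its order relation on its underlying set.
The free object of $\V$ on a poset is a filtered colimit of finite posets.
Since $\V$ is monadic over $\Pos$, every object is a reflexive coequalizer of free ones.
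So Corollary~\ref{C:pres} applies, and it remains to remove reflexive coequalizers.

Let $f,g\colon A\to B$ have a common section $s$.
It is enough to find a reflexive pair $f',g'\colon A'\to B$ such that, for every functor $F$ and every $h$ with domain $FB$, we have $h\cdot Ff=h\cdot Fg$ iff $h\cdot Ff'\sle h\cdot Fg'$.
If pullbacks exist, take $fp_0,fp_1$, where $p_0,p_1$ is the kernel pair of $g$.
The `only if' part is clear, and for `if' precompose with $\langle\id,sg\rangle$ and $\langle sg,\id\rangle$.
If finite coproducts exist, take $[f,g]$ and $[g,f]$, as in \cite{ADV}.
The `if' part is clear, and for `only if' precompose with $[\id,sg]$ and $[sg,\id]$.
\end{proof}

\begin{examples}
\leavevmode
\begin{enumerate}
\item Every small category is the codescent object of its truncated nerve, a sifted colimit of sets \cite{bourke}.
So in every $2$-category with finite weighted limits, sifted colimits are generated by filtered colimits, reflexive coequalizers and codescent objects of strict reflexive data.
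\item Over simplicial sets the third generator is the geometric realization of simplicial objects.
Indeed, in the base this is the diagonal of bisimplicial sets.
Thus it is sifted, and it produces every simplicial set from sets.
\end{enumerate}
\end{examples}

\section{The Completion $\Sind$}
\label{S:sind}

Theorem~\ref{T:gen} allows the generating colimits to be iterated in any order.
The two problems of \cite{ADV} ask when all coinserters can be formed first.
Up to Example~\ref{E:cpo} we work with $\V=\Pos$.
Recall that the \emph{comma object} of $f\colon A\to C$ and $g\colon B\to C$ is the universal span $(a,b)$ with $fa\sle gb$.
We write $xf$ for $\varphi f(x)$.

\begin{lemma}
\label{L:graph}
Let $\K$ be a small category with pullbacks and comma objects, and let $\varphi\in\Sind\K$.
Suppose that $x\in\varphi X$ and $u,v\colon T\to X$ fulfil $xu\sle xv$.
Then $(u,v)$ factorizes through a reflexive pair $g_0,g_1\colon G\to X$ with $xg_0\sle xg_1$.
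\end{lemma}

\begin{proof}
Since $\varphi$ is sifted, the map $(z;p,q)\mapsto(zp,zq)$ is an isomorphism
\[
\int^C\varphi C\times\K(X,C)\times\K(T,C)\cong\varphi X\times\varphi T.
\]
Thus $(x;\id,u)\sle(x;\id,v)$ in the coend.
By the construction of colimits in $\Pos$, we can pass from the first triple to the second in finitely many steps of three types:
\begin{enumerate}[label=(\alph*)]
\item from $(zh;p,q)$ to $(z;hp,hq)$;
\item from $(z;hp,hq)$ to $(zh;p,q)$;
\item from a triple to a componentwise larger one.
\end{enumerate}
Call a span $g_0\colon G\to X$, $g_1\colon G\to C$ a \emph{witness} for $(z;p,q)$ if $xg_0\sle zg_1$, and both of the spans $(\id_X,p)$ and $(u,q)$ factorize through it.
The identity span is a witness for $(x;\id,u)$.
A witness survives each step.
In (a) replace $g_1$ by $hg_1$.
In (b) pull $g_1$ back along $h$.
In (c) form the comma object $(a,b)$ of $g_1$ and $\id_C$, and take the span $(g_0a,b)$.
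Finally, a witness for $(x;\id,v)$ is a pair as required.
\end{proof}

\begin{theorem}
\label{T:pos}
Every poset-enriched category $\K$ with pullbacks and comma objects fulfils
\[
\Sind\K=\Ind(\Rci\K).
\]
\end{theorem}

\begin{proof}
The category $\Sind\K$ contains $\Rci\K$ and has filtered colimits.
These are preserved by the hom-functors of objects of $\Rci\K$, since filtered colimits commute with inserters in $\Pos$.
By the recognition criterion for free completions \cite[Proposition~4.3]{KS}, it suffices to express every $\varphi\in\Sind\K$ as a filtered colimit of objects of $\Rci\K$.
As before we may assume $\K$ small.
Then $\widehat\K_0$ is locally finitely presentable, and it suffices to show that every morphism $\chi\to\varphi$ with $\chi$ finitely presentable factorizes through an object of $\Rci\K$.

The presheaf $\chi$ is presented by finitely many generators and inequalities.
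By siftedness, the images of the generators have the form $xf_j$ for a single element $x\in\varphi X$.
The inequalities then yield finitely many pairs $u_i,v_i\colon T_i\to X$ with $xu_i\sle xv_i$.
Apply Lemma~\ref{L:graph} to each of them, and compose the resulting spans from $X$ to $X$ by pullbacks.
The composite $g_0,g_1\colon G\to X$ is reflexive and fulfils $xg_0\sle xg_1$.
Each factor maps into it, because the other factors are reflexive.
Thus $\chi\to\varphi$ factorizes through the coinserter of $yg_0$ and $yg_1$.
\end{proof}

\begin{example}
\label{E:pb}
Pullbacks alone are not sufficient.
Let $\K$ be the category of finite linear orders, including the empty one, and strictly increasing maps, ordered pointwise.
It has conical pullbacks, given by intersections.
All morphisms are monic, so a reflexive pair consists of two equal isomorphisms.
Hence $\Rci\K=\K$, and $\Ind(\Rci\K)$ is the category of all linear orders and strictly increasing maps.
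It has no terminal object.

In contrast, $\Sind\K$ contains the terminal presheaf.
To see this, we show that the conical colimit of $\prod_j\K(A_j,-)$ is a singleton for all $A_1,\dots,A_n$.
It is clearly nonempty.
Given cocones $(f_j\colon A_j\to C)$ and $(f'_j\colon A_j\to C')$, embed $C$ and $C'$ into their ordinal sum with $C$ below $C'$.
This shows $(f_j)\sle(f_j')$ in the colimit, and equality follows by symmetry.
\end{example}

\begin{example}
\label{E:cpo}
Over $\V=\CPO$ or $\DCPO$ the formula fails for $\K=\Set_\fin$, which has finite coproducts, pullbacks and comma objects.
Here $\Sind\K\simeq\V$, and $\Rci\K$ consists of the finite posets.
An equivalence $\Ind(\Rci\K)\simeq\V$ would preserve the terminal object and the hom-objects out of it, hence also the two-element chain $\mathbf 2$.
So $[\mathbf2,-]\colon\V\to\V$ would preserve filtered colimits.

It does not.
Let $X_n$ consist of a chain $c_0<c_1<\dots<c_\omega$ and two more points $a$ and $b$, with $a<c_\omega$, and with $c_i<b$ for $i<n$.
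The colimit $X$ of the identity-carried maps $X_n\to X_{n+1}$ has the same points, and $a<c_\omega<b$ holds in it.
The pair $(a,b)\in[\mathbf2,X]$ comes from no $[\mathbf2,X_n]$.
Only finitely many elements lie below it, so its complement is closed under directed joins.
Thus the cocone $[\mathbf2,X_n]\to[\mathbf2,X]$ factorizes through a proper subobject and is not a colimit.
\end{example}

\section{Congruences}

An equivalence relation $R$ on an object $X$ of an ordinary category can be recorded by the presheaf $\K(-,X)/\K(-,R)$.
We define a congruence to be an enriched presheaf whose $P$-elements have this form for every presentable~$P$.

\begin{assumption}
In this section $\V$ is locally $\lambda$-presentable and $\K$ is complete.
\end{assumption}

\begin{definition}
\label{D:cong}
\leavevmode
\begin{enumerate}
\item A \emph{chart} of a presheaf $\varphi$ is a morphism $x\colon yX\to\varphi$ whose kernel pair is representable, and through which every morphism $yT\to\varphi$ factorizes.
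\item A \emph{congruence} is a presheaf $\varphi$ such that $\varphi^P$ has a chart for every $P\in\V_\lambda$.
\item A \emph{quotient} of $\varphi$ is a universal morphism $u\colon\varphi\to yQ$ into a representable presheaf.
\item A congruence is \emph{effective} if it has a quotient $u$ which is monic, and $u^P\colon\varphi^P\to y(Q^P)$ is a quotient for every $P\in\V_\lambda$.
\item A \emph{cover} is a morphism $X\to Q$ obtained by composing a chart of a congruence with its quotient.
An object $G$ is \emph{projective} if $\K_0(G,-)$ takes covers to surjections.
\end{enumerate}
\end{definition}

Since $\V_\lambda$ is closed under products, $\varphi^P$ is a congruence whenever $\varphi$ is one and $P\in\V_\lambda$.

\begin{example}
For $\V=\Set$ and $\lambda=\aleph_0$, a congruence with a chart is an equivalence relation, and the corresponding cover is its coequalizer $e$.
Effectivity says that the relation is the kernel pair of $e$, and that the finite powers of $e$ are regular epimorphisms.
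So in a complete exact category all congruences are effective, and projective means regular projective.
\end{example}

\begin{lemma}
\label{L:proj}
If $u\colon\varphi\to yQ$ is the quotient of an effective congruence and $G$ is projective, then $u_G\colon\varphi G\to\K(G,Q)$ is invertible.
\end{lemma}

\begin{proof}
Let $P\in\V_\lambda$.
A $P$-element of $\K(G,Q)$ is a morphism $G\to Q^P$.
It lifts along the cover obtained from a chart of $\varphi^P$ and the quotient $u^P$.
So the monomorphism $u_G$ is surjective on $P$-elements for all $P\in\V_\lambda$.
\end{proof}

\begin{lemma}
\label{L:restr}
Let $\K=\Alg\cT$, and let $\varphi$ be a presheaf on $\K$ taking finite coproducts to products.
Then $\varphi$ has a quotient, and $u\colon\varphi\to yQ$ is a quotient iff its restriction to $\cT$ is invertible.
\end{lemma}

\begin{proof}
For $A\in\K$ the presheaf $yA$ is the right Kan extension of $A\colon\cT^\op\to\V$ along $\cT^\op\to\K^\op$.
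Thus morphisms $\varphi\to yA$ correspond to morphisms $\varphi|_\cT\to A$.
The embedding $\cT\to\K$ preserves finite coproducts, so $\varphi|_\cT$ is itself an algebra.
Hence it is the quotient.
\end{proof}

\begin{proposition}
\label{P:nec}
In $\Alg\cT$ all congruences are effective, and all objects of $\cT$ are projective.
\end{proposition}

\begin{proof}
Let $\varphi$ be a congruence, $P\in\V_\lambda$, and let $x\colon yX\to\varphi^P$ be a chart with kernel pair $yR$.
Then $\varphi_P\cong\K_0(-,X)/\K_0(-,R)$ takes finite coproducts to products.
As $P$ is arbitrary, so does $\varphi$.
By Lemma~\ref{L:restr} there is a quotient $u\colon\varphi\to yQ$, invertible on $\cT$, and every $u^P$ is a quotient.
A morphism $t\to Q$ with $t\in\cT$ factorizes through $u$, hence through every chart of $\varphi$.
So $t$ is projective.

The comparison from $R$ to the kernel pair of the morphism $X\to Q^P$ given by $u^Px$ is invertible on $\cT$, hence invertible.
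Now suppose that $u^P$ merges two morphisms $yT\to\varphi^P$.
Their liftings to $X$ factorize through $R$, so the two morphisms are equal.
Thus $u$ is injective on $P$-elements for all $P\in\V_\lambda$, i.e., monic.
\end{proof}

\section{Varieties as Categories}

We turn to the converse of Proposition~\ref{P:nec}.
The difficulty is to find enough congruences: the elements of a presheaf that factorize through a given morphism need not form an object of $\V$.
We enlarge the domain of that morphism until they do.

An object $G$ is \emph{finitely presentable} if $\K(G,-)\colon\K\to\V$ preserves filtered colimits.
A set $\cG$ of objects is a \emph{strong generator} if the functors $\K(G,-)\colon\K\to\V$, $G\in\cG$, jointly reflect isomorphisms.

\begin{assumption}
\label{A:gen}
Until Theorem~\ref{T:main}, $\K$ is a complete and cocomplete category with a strong generator $\cG$ of finitely presentable objects.
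Let $\cT$ be the closure of $\cG$ under finite coproducts, put $\cA=\Alg\cT$, and define
\[
N\colon\K\to\cA,\qquad NX=(yX)|_\cT.
\]
This functor preserves limits and filtered colimits, and it reflects isomorphisms.
\end{assumption}

\begin{definition}
\label{D:adm}
A presheaf $\Theta$ on $\K$ is \emph{admissible} if
\begin{enumerate}[label=(\alph*)]
\item it takes filtered colimits to limits;
\item $\Theta|_\cT$ is an algebra, and $\Theta(X+Y)\to\Theta X\times\Theta Y$ is monic for all $X,Y$;
\item the equalizer of every pair $yX\rightrightarrows\Theta^P$, $P\in\V$, is representable.
\end{enumerate}
For $\V=\CPO$ or $\DCPO$ it is \emph{order-admissible} if, moreover, the inserter of every pair $yX\rightrightarrows\Theta$ is representable.

We say that $\Theta$ is \emph{attained} if there is an isomorphism $j\colon NQ\to\Theta|_\cT$ such that for every $\theta\colon\Theta\to yA$ we have $\theta|_\cT\cdot j=Nm$ for some $m\colon Q\to A$.
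\end{definition}

\begin{lemma}
\label{L:rounds}
If every admissible presheaf is attained, then $N$ is an equivalence.
For $\V=\CPO$ or $\DCPO$ it is enough that the order-admissible ones be attained.
\end{lemma}

\begin{proof}
(1) Let $S\to NA$ be a monomorphism in $\cA$; in the ordered case let it be an order-embedding.
We show that it is isomorphic to $Nm$ for some $m\colon Q\to A$.
Define a subpresheaf of $yA$ by the pullback
\[
\Theta T=\K(T,A)\times_{\cA(NT,NA)}\cA(NT,S).
\]
It fulfils (a), since $N$ preserves filtered colimits, and $\Theta|_\cT=S$.
The remaining conditions, including the one on inserters, are inherited from $yA$.
So $\Theta$ is attained, and the inclusion $\Theta\to yA$ yields~$m$.

(2) $N$ is fully faithful.
Its underlying functor is faithful, being conservative and preserving equalizers.
Given $f\colon NX\to NY$, apply (1) to its graph to get $\langle m_1,m_2\rangle\colon Q\to X\times Y$.
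Then $Nm_1$ is invertible, hence so is $m_1$, and $f=N(m_2m_1^{-1})$.
Since $N$ preserves powers, it is invertible on hom-objects as well.

(3) For $B\in\cA$ put $\Theta=\cA(N-,B)$.
Then (a) holds and $\Theta|_\cT=B$.
The equalizer (or inserter) of a pair $NX\rightrightarrows B^P$ has the form $Nm$ by (1), and by (2) the monomorphism $m$ represents the corresponding equalizer (or inserter) of presheaves.
This proves (c) and the condition on inserters.
If two morphisms $N(X+Y)\rightrightarrows B^P$ agree on $NX$ and $NY$, then both coproduct injections factorize through the monomorphism $m$ representing their equalizer.
So $m$ is invertible, which proves (b).
Thus $\Theta$ is attained, and $B\cong NQ$.
\end{proof}

\begin{proposition}
\label{P:key}
Let $\V$ be locally $\lambda$-presentable.
Every admissible presheaf $\Theta$ contains a congruence which agrees with $\Theta$ on $\cT$.
\end{proposition}

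\begin{proof}
(1) Call a subpresheaf of $\Theta$ \emph{closed} if it takes filtered colimits to limits.
As $\V$ is complete and wellpowered, intersections of closed subpresheaves exist and are closed.
Let $\psi$ be the least closed subpresheaf agreeing with $\Theta$ on $\cT$.
We prove that $\psi$ takes all coproducts to products.

By (b) we can regard $\psi(X+Y)$ as a subobject of $\Theta X\times\Theta Y$, contained in $\psi X\times\psi Y$.
Fix $Y$, and let $\sigma_YX$ be the pullback of
\[
\Theta X\longrightarrow[\psi Y,\Theta X\times\Theta Y]\longleftarrow[\psi Y,\psi(X+Y)],
\]
where the left-hand map is the transpose of the inclusion.
A subobject $Z\subseteq\Theta X$ is contained in $\sigma_YX$ iff $Z\times\psi Y\subseteq\psi(X+Y)$.
All three terms are presheaves in $X$ taking filtered colimits to limits.
So $\sigma_Y$ is a closed subpresheaf of $\Theta$.

For $t\in\cT$ the presheaf $\sigma_t$ agrees with $\Theta$ on $\cT$, since $\Theta|_\cT$ is an algebra.
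Hence $\psi\subseteq\sigma_t$, that is, $\psi X\times\psi t=\psi(X+t)$ for all $X$.
By symmetry this says that, for arbitrary $Y$, the presheaf $\sigma_Y$ agrees with $\Theta$ on $\cT$.
Hence $\psi\subseteq\sigma_Y$, that is, $\psi X\times\psi Y=\psi(X+Y)$.
Finally, $\psi0=1$, and every coproduct is a filtered colimit of finite ones.

(2) Let $\cF$ be the ordinary category of families
\[
x=(x_P\colon yX_P\to\psi^P)_{P\in\V_\lambda},
\]
whose morphisms are families $X_P\to X'_P$ over $\psi^P$.
By (1) it has coproducts and filtered colimits, formed componentwise in $\K$.
Define an endofunctor $E$ of $\cF$ by letting $(Ex)_P$ be the coproduct of the following morphisms into $\psi^P$:
\begin{enumerate}[label=(E\arabic*)]
\item all morphisms $yt\to\psi^P$ with $t\in\cT$;
\item the morphism $\psi^h\cdot x_{P'}$, for each $h\colon P\to P'$ in $\V_\lambda$;
\item the composite $y(X_P^P)=(yX_P)^P\to\psi^{P\times P}\to\psi^P$ of $(x_P)^P$ with the restriction to the diagonal;
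\item for each $\lambda$-small colimit $P=\colim_iP_i$ in $\V_\lambda$ (from a set of representatives), the projection to $\psi^P$ of the pullback of
\[
\psi^P\longrightarrow\prod_i\psi^{P_i}\longleftarrow\prod_iyX_{P_i}.
\]
\end{enumerate}
The pullback in (E4) is representable.
Indeed, $\psi^P=\lim_i\psi^{P_i}$, so it is an intersection of equalizers of pairs $y(\prod_kX_{P_k})\rightrightarrows\psi^{P_i}\subseteq\Theta^{P_i}$, and (c) applies.

Each summand, as a functor of $x$, preserves $\lambda$-filtered colimits.
This can be checked after applying $N$.
Then (E3) becomes a power by $P$, and (E4) becomes a $\lambda$-small limit of the algebras $NX_{P_i}$ and of constant ones.
These commute with $\lambda$-filtered colimits in $\cA$.
So $E$ preserves $\lambda$-filtered colimits, and its initial-algebra chain \cite{ad74} converges in $\lambda$ steps to a family $x$ with $Ex\cong x$.
For this $x$, all morphisms listed in (E1)--(E4) factorize through $x_P$.

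(3) For $T\in\K$ let $F_T(P)\subseteq\V_0(P,\psi T)$ be the set of morphisms $yT\to\psi^P$ that factorize through $x_P$.
By (E2) this is a subfunctor of $\V_0(-,\psi T)$ on $\V_\lambda^\op$.
By (E4) it takes $\lambda$-small colimits to limits.
So there is a subobject $\varphi T\subseteq\psi T$ whose $P$-elements form the set $F_T(P)$.

These subobjects form an enriched subpresheaf, i.e., the action $\K(T',T)\times\varphi T\to\psi T'$ factorizes through $\varphi T'$.
Indeed, a $P$-element of the domain consists of a morphism $k\colon T'\to T^P$ and a morphism $x_P\cdot ya$ with $a\colon T\to X_P$.
Its image is the composite of $y(a^Pk)$ with the morphism (E3), and so it lies in $F_{T'}(P)$.

By (E1), $\varphi$ agrees with $\Theta$ on $\cT$.
By construction $x_P$ factorizes through $\varphi^P$, and every $yT\to\varphi^P$ factorizes through $x_P$.
The kernel pair of $x_P$ is the equalizer of a pair $y(X_P\times X_P)\rightrightarrows\Theta^P$, thus representable.
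So $\varphi$ is a congruence.
\end{proof}

\begin{theorem}
\label{T:main}
Let $\V$ be a locally $\lambda$-presentable cartesian closed category.
A $\V$-category is a variety iff
\begin{enumerate}
\item it is complete and cocomplete,
\item its congruences are effective, and
\item it has a strong generator of finitely presentable projectives.
\end{enumerate}
It is equivalent to the category of algebras for a strongly finitary monad on $\V$ iff, moreover, the generator can be chosen to be a single object.
\end{theorem}

\begin{proof}
In $\Alg\cT$ the hom-functors of objects of $\cT$ are the evaluations.
They preserve filtered colimits and jointly reflect isomorphisms; in the one-sorted case a single one reflects them.
So necessity follows from Theorem~\ref{T:known} and Proposition~\ref{P:nec}.

Conversely, assume (1)--(3), and let $\Theta$ be admissible.
Choose a congruence $\varphi\subseteq\Theta$ as in Proposition~\ref{P:key}, and let $u\colon\varphi\to yQ$ be its quotient.
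Coproducts of projectives are projective, so $u|_\cT$ is invertible by Lemma~\ref{L:proj}.
Let $j\colon NQ\to\Theta|_\cT$ be its inverse.
Every $\theta\colon\Theta\to yA$ restricts on $\varphi$ to $ym\cdot u$ for some $m\colon Q\to A$, and then $\theta|_\cT\cdot j=Nm$.
Thus $\Theta$ is attained, and $\K\simeq\Alg\cT$ by Lemma~\ref{L:rounds}.
If $\cG$ is a single object, this variety is one-sorted, and Theorem~\ref{T:known} applies.
\end{proof}

\section{Varieties of Continuous Algebras}

Over $\CPO$ we can sharpen Theorem~\ref{T:main}.
Only congruences given by internal preorders are needed, and the clause on powers can be replaced by the familiar one on comma objects.
In this section $\V=\CPO$.

\begin{definition}
\label{D:sub}
A \emph{subcongruence} on $X$ is a jointly order-reflecting pair $R\rightrightarrows X$ such that, for every $T$, the relation
\[
a\preceq b\quad\text{iff}\quad(a,b)\text{ factorizes through }R
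\]
is a preorder on $\K(T,X)$ containing $\sle$.
It is \emph{complete} if every $\omega$-chain for $\preceq$ has a $\preceq$-join, and these joins are preserved by precomposition.

The \emph{quotient} of a complete subcongruence is the universal morphism $e\colon X\to Q$ such that each $\K(T,e)$ takes $\preceq$ to $\sle$, and takes $\preceq$-joins of $\omega$-chains to joins.
The subcongruence is \emph{effective} if $e$ exists and $ea\sle eb$ implies $a\preceq b$.
\end{definition}

\begin{remark}
\label{R:sub}
For a complete subcongruence, the posetal reflection $\varphi T$ of $(\K(T,X),\preceq)$ is a cpo.
The map $\K(T,X)\to\varphi T$ is continuous, because $\K(T,R)$ is a sub-cpo of $\K(T,X)^2$.
Thus $\varphi$ is a presheaf, and its quotient in the sense of Definition~\ref{D:cong} is given by~$e$.
\end{remark}

\begin{examples}
\leavevmode
\begin{enumerate}
\item In $\CPO$ the usual order on the discrete cpo $\mathbb N$ is a subcongruence which is not complete.
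The order on the discrete cpo $\mathbb N\cup\{\top\}$ is complete.
Its quotient is the chain $\mathbb N\cup\{\top\}$, whereas its coinserter has one more point.
\item In the category of discrete cpos the order $0\preceq1$ on $\{0,1\}$ is a complete subcongruence which is not effective.
\end{enumerate}
\end{examples}

\begin{theorem}
\label{T:cpo}
A $\CPO$-category is equivalent to a variety of continuous algebras iff
\begin{enumerate}
\item it is complete and cocomplete,
\item its complete subcongruences are effective, and
\item it has a finitely presentable object which is a strong generator and is projective with respect to quotients of complete subcongruences.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Necessity.}
Let $\K=\Alg\cT$, and let $R$ be a complete subcongruence on $X$.
The presheaf $\varphi$ of Remark~\ref{R:sub} takes finite coproducts to products.
By Lemma~\ref{L:restr} the quotient $e$ exists, and for $t\in\cT$ the map $\K(t,e)$ is the posetal reflection of $(\K(t,X),\preceq)$.
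So it is surjective.
Moreover, the comparison from $R$ to the comma object of $e$ with itself is invertible on $\cT$, hence invertible.

\emph{Sufficiency.}
We use the notation of Assumption~\ref{A:gen}.
By Lemma~\ref{L:rounds} we need to prove that every order-admissible presheaf $\Theta$ is attained.

(1) Let $X_0$ be the coproduct having one summand $t$ for each $t\in\cT$ and each element of $\Theta t$.
It is a filtered colimit of its finite subcoproducts, which lie in $\cT$.
So $\Theta$ takes this coproduct to a product, and we obtain a morphism $x_0\colon yX_0\to\Theta$ which is surjective on $\cT$.

(2) The ordinary category of all morphisms $x\colon yX\to\Theta$ has filtered colimits.
Define an endofunctor $\Ch$ of it as follows.
By order-admissibility, the sequences $(a_n)_{n<\omega}$ in $\K(T,X)$ with $xa_n\sle xa_{n+1}$ are represented by a subobject of $X^\omega$, with projections $\pi_n$.
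Put
\[
\Ch x=\bigsqcup_nx\pi_n.
\]
The functor $N$ takes the domain of $\Ch x$ to a countable weighted limit of copies of $NX$ and $\Theta|_\cT$.
So $\Ch$ preserves $\aleph_1$-filtered colimits.

Constant sequences give a morphism $d\colon x_0\to\Ch x_0$.
Form the chain
\[
x_0\xrightarrow{\ d\ }\Ch x_0\xrightarrow{\ \Ch d\ }\Ch^2x_0\longrightarrow\cdots,
\]
applying $\Ch$ at successor steps and taking colimits at limit steps.
After $\omega_1$ steps we reach $x\colon yX\to\Theta$ with $\Ch x\cong x$.
It is still surjective on~$\cT$.

(3) Define a subcongruence on $X$ by $a\preceq b$ iff $xa\sle xb$.
If $(a_n)$ is a $\preceq$-chain in $\K(T,X)$, the morphism $\Ch x\to x$ yields $a\colon T\to X$ with $xa=\bigsqcup_nxa_n$.
This $a$ is a $\preceq$-join, and it stays one after precomposition.
So the subcongruence is complete, and $x$ takes $\preceq$-joins to joins.

Let $e\colon X\to Q$ be its quotient.
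By projectivity $Ne$ is surjective, and by effectivity it induces the same preorder on $NX$ as $x|_\cT$ does.
Hence there is an isomorphism $j\colon NQ\to\Theta|_\cT$ with $j\cdot Ne=x|_\cT$.
For $\theta\colon\Theta\to yA$, the morphism $X\to A$ given by $\theta x$ factorizes as $me$, by the universal property of $e$.
Since $Ne$ is surjective, $Nm=\theta|_\cT\cdot j$.
\end{proof}

\section{Varieties of $\Delta$-Continuous Algebras}

In this section $\V=\DCPO$.
Chains of all lengths now matter, and the fixed point used above is no longer available.
We therefore list the required joins as part of the data, and weaken projectivity.
Subcongruences are defined as before.
A subset of a dcpo is \emph{dense} if it lies in no proper sub-dcpo.

\begin{definition}
A \emph{presentation} on $X$ is a subcongruence $\preceq$ together with a set of \emph{join rules}.
A join rule is a family $c_i\colon C\to X$ ($i\leq\alpha$), with $\alpha$ a limit ordinal, which has a common section, and such that for every $k\colon T\to C$ the family $(c_ik)_{i<\alpha}$ is a $\preceq$-chain with $\preceq$-join $c_\alpha k$.

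A morphism $e\colon X\to Q$ \emph{respects} the presentation if $a\preceq b$ implies $ea\sle eb$, and $ec_\alpha=\bigsqcup_{i<\alpha}ec_i$ for every join rule.
The universal such morphism, a weighted colimit, is the \emph{quotient}.
The presentation is \emph{effective} if for its quotient $ea\sle eb$ implies $a\preceq b$.
An object $G$ is \emph{densely projective} if $\K(G,e)$ has a dense image for every such quotient~$e$.
\end{definition}

\begin{theorem}
\label{T:dcpo}
A $\DCPO$-category is equivalent to a variety of $\Delta$-continuous algebras iff
\begin{enumerate}
\item it is complete and cocomplete,
\item its presentations are effective, and
\item it has a finitely presentable, densely projective object which is a strong generator.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Necessity.}
Consider first a presentation in $\DCPO$.
Its quotient has a dense image, since its corestriction to the sub-dcpo generated by the image also respects the presentation.
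For $b\in X$, the map $X\to\mathbf2$ with value $0$ precisely on $\{a\mid a\preceq b\}$ is $\Delta$-continuous and respects the presentation.
This proves effectivity.

Next take presentations on $X$ and $X'$ with equally indexed join rules.
A morphism with domain $X\times X'$ respects their product iff it respects them in each variable separately.
One direction uses reflexivity and the common sections.
The other uses that a join over $\alpha\times\alpha$ equals the join over the diagonal.
By cartesian closedness, quotients thus commute with finite products.

Consequently, for a presentation in $\Alg\cT$ the pointwise quotients form an algebra, and this is the quotient in $\Alg\cT$.
Effectivity, and the dense projectivity of the objects of $\cT$, follow from the first paragraph.

\emph{Sufficiency.}
By Lemma~\ref{L:rounds} we again need to prove that every order-admissible $\Theta$ is attained.
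Choose $x\colon yX\to\Theta$ surjective on $\cT$, as in step (1) of the preceding proof, and put $a\preceq b$ iff $xa\sle xb$.
Let $\kappa$ be a cardinal larger than the cardinalities of all $\Theta t$, $t\in\cT$.
For each limit ordinal $\alpha<\kappa$ consider the families $(a_i)_{i\leq\alpha}$ in $\K(T,X)$ such that $(xa_i)_{i<\alpha}$ is a chain with join $xa_\alpha$.
They are represented by a subobject of $X^{\alpha+1}$: impose the chain condition by inserters, and then the join condition by an equalizer.
Its projections form a join rule.
Let $e\colon X\to Q$ be the quotient of the resulting presentation.

By effectivity, $xa\mapsto ea$ defines order-embeddings $\Theta t\to\K(t,Q)$, natural in $t\in\cT$.
By the join rules and the choice of $\kappa$ they preserve joins of nonempty well-ordered chains, hence all directed joins \cite[Corollary~1.7]{AR94}.
So their images are sub-dcpos.
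At the generator the image is dense, and thus the embedding is invertible.
Since both $\Theta|_\cT$ and $NQ$ are algebras, it is invertible at every $t$.
Let $j$ be the inverse.
For $\theta\colon\Theta\to yA$, the morphism $X\to A$ given by $\theta x$ respects the presentation.
So it factorizes as $me$, and $Nm=\theta|_\cT\cdot j$.
\end{proof}

\begin{openproblem}
Does Theorem~\ref{T:cpo} hold over $\DCPO$, with ordinary projectivity, if complete subcongruences are required to have all directed joins?
\end{openproblem}

\end{document}
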